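# A dilation proof of s-injectivity for the attenuated geodesic ray transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assylbekov proved that on a real-analytic simple manifold with real-analytic attenuation, the attenuated geodesic ray transform is s-injective on pairs consisting of a symmetric 2-tensor and a 1-form. We give a short proof, valid for tensors of every rank, that uses no analytic microlocal analysis. A support-preserving gauge turns the problem into an elliptic integral equation. Dilation joins this equation analytically to an injective convolution equation, so injectivity can fail only at isolated dilation parameters. A nonzero compactly supported solution would make it fail on an interval. We also recover Assylbekov's stability theorem.

## 1. Introduction

Let $(M,g)$ be a simple manifold of dimension $n\ge2$: it is compact, its boundary is smooth and strictly convex, and each exponential map is a diffeomorphism onto $M$. Let $\varphi_t(x,v)=(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))$ be the geodesic flow on the unit sphere bundle $SM$, with generator $X$ and exit time $\tau_M$. For $a:M\to\mathbb C$ and an inward unit vector $(x,v)$ at the boundary, set

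$$
I_af(x,v)=\int_0^{\tau_M(x,v)}E(x,v,t)\,f(\varphi_t(x,v))\,dt,\qquad
E(x,v,t)=\exp\int_0^t a(\gamma_{x,v}(t'))\,dt'.
$$

A function on $SM$ has *degree at most $k$* if it is a polynomial of degree at most $k$ in $v$. For $k=-1$ this means that it is zero. Since $|v|^2=1$, such a function is the same thing as a pair of symmetric tensor fields of ranks $k$ and $k-1$. Put $D=X+a$.

Throughout, "analytic" means real-analytic. Analyticity on $M$ means, as usual, analyticity on a neighbourhood of $M$ in an ambient analytic manifold. The boundary need only be smooth.

**Theorem 1.** *Let $(M,g)$ be simple, let $g$ and $a$ be analytic, and let $m\ge0$. If $f\in L^2(SM)$ has degree at most $m$ and $I_af=0$, then $f=Dp$, where $p$ has degree at most $m-1$ and coefficients in $H^1_0(M)$. If $f$ is smooth up to the boundary, so is $p$.*

For a 1-form $w$ and a function $\phi$ we have $D[w,\phi]=[d^sw+a\phi g,\ d\phi+aw]$. Thus the case $m=2$ is the main theorem of Assylbekov [A, Theorem 1.1]: $I_a$ is *s-injective*. Higher ranks are mentioned in [A] as a possible extension.

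### Previous results

Stefanov and Uhlmann proved the theorem for 2-tensors with $a=0$, first by analytic pseudodifferential calculus [SU2] and then by complex stationary phase [SU3]. Functions and 1-forms with analytic weights or attenuations were treated in [FSU, HS, Z].

The proof in [A] follows [SU2, SU3] and has five ingredients:

1. the solenoidal decomposition, obtained from an elliptic boundary value problem;
2. analytic wave front sets, complex stationary phase and a matrix-valued analytic parametrix;
3. analytic elliptic regularity up to the boundary;
4. determination of the boundary jet in a second gauge;
5. analytic continuation of the potential from the boundary to the interior.

For weighted transforms of functions, the analytic wave front step has since been streamlined using FBI transforms [MST, CJR]; see the survey [JR].

On simple surfaces analyticity is unnecessary [Ai, KMM]. In higher dimensions the smooth method of [UV] requires a strictly convex foliation, which a simple manifold need not have [L].

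### What is new

Our proof of Theorem 1 uses none of the five ingredients. It rests on two observations.

* An elliptic weakly singular operator with analytic kernel on a star-shaped domain is injective on compactly supported functions, by dilation and a finite determinant (Proposition 3).
* The low spherical harmonics of the solution of the transport equation define a gauge that is elliptic and keeps elements of $\ker I_a$ supported in $M$ (Section 3).

The only microlocal input is textbook smooth theory: Sobolev boundedness and elliptic parametrices for pseudodifferential operators [T, Chapter 7].

The polar-coordinate description of the kernels comes from [SU1, FSU], and the transport formulation is standard [PSU]. The determinant argument is the usual proof of the analytic Fredholm theorem. Analytic dependence on a dilation parameter is familiar from spectral theory [AC]. The shrinking of domains recalls Smale [Sm], where unique continuation shows that degenerate parameters are isolated. Here that implication is reversed.

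Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves the remaining results of [A], stability and generic injectivity.

## 2. The dilation argument

Let $\Omega\subset\mathbb R^n$ be open and star-shaped about $0$. Let $\mathbb S$ be the unit sphere of $\mathbb R^n$, and put

$$
W=\{(x,r,\omega)\in\Omega\times\mathbb R\times\mathbb S:\ x+r\omega\in\Omega\}.
$$

For a smooth function $A$ on $W$ with values in matrices, not necessarily square, and a compactly supported vector-valued $f\in L^2(\Omega)$, define

$$
T_Af(x)=\int_\Omega A\Big(x,|y-x|,\frac{y-x}{|y-x|}\Big)\frac{f(y)}{|y-x|^{n-1}}\,dy .
$$

Define also

$$
\sigma_A(x,\xi)=\int_{\mathbb R^n}e^{iz\cdot\xi}A\Big(x,0,\frac z{|z|}\Big)\frac{dz}{|z|^{n-1}} .
$$

This is the Fourier transform of a homogeneous distribution. It is smooth for $\xi\ne0$ and homogeneous of degree $-1$. We call $T_A$ *elliptic* if $\sigma_A(x,\xi)$ is injective for all $x\in\Omega$ and $\xi\neq0$.

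Write $L^2_K$ for the $L^2$ functions supported in $K$. The following lemma is standard.

**Lemma 2.** *$T_A$ is a pseudodifferential operator of order $-1$ with principal symbol $\sigma_A$. Let $K\subset U\Subset\Omega$, with $K$ compact and $U$ open. There are a compact set $W'\subset W$ and constants $j,C$, all independent of $A$, such that*

$$
\|T_A\|_{L^2_K\to H^1(U)}\le C\|A\|_{C^j(W')}. \tag{1}
$$

*If $T_A$ is elliptic, then*

$$
\|f\|_{L^2}\le C_A\big(\|T_Af\|_{H^1(U)}+\|f\|_{H^{-1}(\mathbb R^n)}\big),\qquad f\in L^2_K. \tag{2}
$$

*In that case $T_A:L^2_K\to H^1(U)$ has finite-dimensional kernel and closed range.*

*Proof.* Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $U$. The full symbol of $\chi T_A\chi$ is $\int e^{iz\cdot\xi}k(x,z)\,dz$, where

$$
k(x,z)=\chi(x)\chi(x+z)A(x,|z|,z/|z|)\,|z|^{1-n}
$$

has compact support and satisfies $|\partial_x^\beta\partial_z^\gamma k|\le C_{\beta\gamma}|z|^{1-n-|\gamma|}$. Cut the integral smoothly at $|z|=1/|\xi|$ and integrate by parts in the outer piece. This shows that the symbol lies in $S^{-1}$, with each seminorm bounded by finitely many derivatives of $A$ on $W'=\{x,\,x+r\omega\in\operatorname{supp}\chi\}$. Sobolev boundedness gives (1).

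Replacing $\chi(x+z)A(x,|z|,\cdot)$ by $\chi(x)A(x,0,\cdot)$ near $z=0$ makes an error with an extra factor $|z|$, hence with symbol in $S^{-2}$. This identifies the principal symbol.

If $T_A$ is elliptic, it has a left parametrix with principal symbol $(\sigma_A^*\sigma_A)^{-1}\sigma_A^*$, which gives (2). The last assertion follows because the inclusion $L^2_K\subset H^{-1}$ is compact. ∎

**Proposition 3.** *Suppose that $A$ is analytic and $T_A$ is elliptic. If $f\in L^2(\Omega)$ has compact support and $T_Af=0$ in $\Omega$, then $f=0$.*

*Proof.* Choose a compact neighbourhood $K$ of $\operatorname{supp}f$ and an open set $U$ with $K\subset U\Subset\Omega$. Since $\Omega$ is star-shaped, for $0\le s\le1$ we can define

$$
A_s(x,r,\omega)=A(sx,sr,\omega),\qquad T_s=T_{A_s}:L^2_K\to H^1(U).
$$

Each $T_s$ is elliptic, with symbol $\sigma_A(sx,\xi)$.

The function $A(sx,sr,\omega)$ is analytic near the compact set $[0,1]\times W'$. Cauchy's estimates give $\|\partial_s^lA_s\|_{C^j(W')}\le C^{l+1}l!$ for all $l$. By (1), the map $s\mapsto T_s$ is analytic in operator norm. Let

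$$
Z=\{s\in[0,1]:\ T_s\text{ is not injective}\}.
$$

*Step 1: $0\notin Z$.* Suppose that $h\in L^2_K$ and $T_0h=0$ on $U$. The operator $T_0$ is convolution with a homogeneous function that is analytic away from the origin. Thus $T_0h$ is defined on all of $\mathbb R^n$ and is analytic outside $K$. It vanishes on $U\supset K$, so it is analytic everywhere and therefore identically zero. Taking Fourier transforms gives $\sigma_A(0,\xi)\hat h(\xi)=0$ for $\xi\ne0$. Hence $h=0$.

*Step 2: $Z$ has empty interior.* Fix $s_0\in[0,1]$, and let $P$ be the orthogonal projection onto the finite-dimensional space $\ker T_{s_0}$. Since $T_{s_0}$ has closed range, $Q_s=T_s^*T_s+P$ is invertible at $s_0$, and hence for $s$ near $s_0$.

The equation $T_sh=0$ is equivalent to $h=Q_s^{-1}Ph$. It has a nonzero solution exactly when

$$
\det\big((1-PQ_s^{-1})|_{\operatorname{ran}P}\big)=0,
$$

where the determinant is $1$ if $P=0$. This determinant is analytic in $s$. So $Z$ either contains a neighbourhood of $s_0$ or misses a punctured neighbourhood of $s_0$. It follows that the interior of $Z$ in $[0,1]$ is closed as well as open. By Step 1 it is empty.

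*Step 3.* For all $s<1$ close to $1$, the function $f_s(y)=f(sy)$ is supported in $K$. A change of variables gives

$$
T_sf_s(x)=s^{-1}(T_Af)(sx)=0 .
$$

If $f\ne0$, then $Z$ contains an interval, contradicting Step 2. ∎

## 3. Proof of Theorem 1

### Coordinates

Enlarge $M$ slightly to a simple manifold $\widetilde M$ on which $g$ and $a$ are still analytic, with $M\subset\Omega:=\widetilde M^{\rm int}$. For this and other basic facts about simple manifolds, see [PSU, Chapter 3].

Normal coordinates at one point identify $\Omega$ analytically with a bounded star-shaped open subset of $\mathbb R^n$. By the analytic inverse function theorem, $\exp_x^{-1}y$ is analytic on $\Omega\times\Omega$. A geodesic of $\Omega$ that leaves $M$ never returns, because the unique geodesic between two points of $M$ lies in $M$.

Put $L(x)=(g_{ij}(x))^{1/2}$, and identify the unit tangent vector $L(x)^{-1}v$ with $v\in\mathbb S$. Then $S\Omega=\Omega\times\mathbb S$.

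Let $\mathcal P_k\subset L^2(\mathbb S)$ be the finite-dimensional space of polynomials of degree at most $k$. Given an orthonormal basis $(e_i)$ of $\mathcal P_k$, the orthogonal projection onto it is

$$
\Pi_ku=\sum_i e_i\int_{\mathbb S}u\,\overline{e_i}\,dv .
$$

This formula also applies to distributions $u$. Functions of degree at most $k$ are now $\mathcal P_k$-valued functions of $x$. We extend functions on $M$ by zero.

### The operators

Let $\tau$ be the exit time from $\Omega$. Define

$$
R_+f(x,v)=-\int_0^{\tau(x,v)}E(x,v,t)f(\varphi_t(x,v))\,dt,
$$

$$
R_-f(x,v)=\int_{-\tau(x,-v)}^0E(x,v,t)f(\varphi_t(x,v))\,dt .
$$

These operators are bounded on $L^2(S\Omega)$, since $\tau$ and $E$ are bounded and the flow preserves Liouville measure. The identity $\partial_t(E\cdot p\circ\varphi_t)=E\cdot(Dp)\circ\varphi_t$ gives

$$
R_\pm Dp=p \tag{3}
$$

for compactly supported smooth $p$. By density, (3) holds for compactly supported $p\in H^1$.

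For $f$ of degree at most $m$, put

$$
Nf=\Pi_m(R_--R_+)f,\qquad Gf=\Pi_{m-1}R_+f .
$$

The operator $N$ plays the role of the normal operator, and $Gf=0$ is our gauge condition.

**Lemma 4.** *The operator $f\mapsto(Nf,Gf)$ has the form $T_A$ with $A$ analytic, and it is elliptic.*

*Proof.* **The kernel.** Each $\Pi_kR_\pm$ has the form

$$
f\longmapsto\int_{\mathbb S}\int_0^{\tau(x,v)}B(x,t,v)\,f(\gamma_{x,v}(t))\,dt\,dv, \tag{4}
$$

where the matrix $B$ is analytic wherever $\gamma_{x,v}(t)$ is defined in $\Omega$. Indeed, write $\varphi_t(x,v)=(\gamma_{x,v}(t),v_t)$. For $R_+$ we have

$$
B(x,t,v)q=-E(x,v,t)\,q(v_t)\sum_i\overline{e_i(v)}\,e_i,\qquad q\in\mathcal P_m.
$$

For $R_-$, first substitute $(t,v)\mapsto(-t,-v)$.

Let $\ell(x,y)=L(x)\exp_x^{-1}y$. The substitution $y=\gamma_{x,v}(t)$, that is, $tv=\ell(x,y)$, shows that (4) has kernel

$$
B\big(x,|\ell|,\ell/|\ell|\big)\,|\ell|^{1-n}\,|\det\partial_y\ell| . \tag{5}
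$$

Since $\ell(x,x)=0$, we can write $\ell(x,x+r\omega)=r\mu(x,r,\omega)$ with $\mu$ analytic on $W$. Here $\mu(x,0,\omega)=L(x)\omega$, and neither $\mu$ nor $\det\partial_y\ell$ vanishes anywhere. Thus (4) equals $T_A$ for the analytic function

$$
A(x,r,\omega)=B\big(x,r|\mu|,\mu/|\mu|\big)\,|\mu|^{1-n}\,|\det\partial_y\ell(x,x+r\omega)| .
$$

**The symbol.** Put $\eta=L(x)^{-1}\xi\neq0$, and substitute $L(x)z=tv$ in the definition of $\sigma_A$. The principal symbol of (4) is

$$
\lim_{\epsilon\downarrow0}\int_{\mathbb S}\int_0^\infty e^{it\eta\cdot v-\epsilon t}B(x,0,v)\,dt\,dv
=\int_{\mathbb S}\frac{i\,B(x,0,v)}{\eta\cdot v+i0}\,dv .
$$

Hence the symbol of $\Pi_kR_\pm$ is $q\mapsto-i\,\Pi_k\big(q/(\eta\cdot v\pm i0)\big)$. Using $(t-i0)^{-1}-(t+i0)^{-1}=2\pi i\,\delta(t)$, we obtain

$$
\sigma_Nq=2\pi\,\Pi_m\big(\delta(\eta\cdot v)\,q\big),\qquad
\sigma_Gq=-i\,\Pi_{m-1}\Big(\frac{q}{\eta\cdot v+i0}\Big).
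$$

**Ellipticity.** Suppose $\sigma_Nq=0$ and $\sigma_Gq=0$. Pairing the first equation with $q$ gives $\int_{\mathbb S}\delta(\eta\cdot v)|q|^2\,dv=0$. So $q$ vanishes on $\mathbb S\cap\eta^\perp$.

Write $q=q_m+q_{m-1}$, with homogeneous polynomials of the indicated degrees. They have opposite parity, so each vanishes on $\mathbb S\cap\eta^\perp$, and hence on the hyperplane $\eta^\perp$. Both are therefore divisible by $\eta\cdot v$. Thus $q=(\eta\cdot v)\,b$ with $b\in\mathcal P_{m-1}$. Now $0=\sigma_Gq=-ib$, so $q=0$. ∎

### Conclusion of the proof

Let $I_af=0$. Up to a nonzero factor, $(R_--R_+)f(x,v)$ is the attenuated integral of $f$ over the whole geodesic through $(x,v)$. Therefore

$$
u:=R_+f=R_-f\quad\text{almost everywhere on }S\Omega .
$$

If $x\notin M$, at least one of the two half-geodesics from $(x,v)$ misses $M$. Hence $u=0$ over $\Omega\setminus M$.

Set $p=\Pi_{m-1}u=Gf$. Since $G$ has order $-1$, we have $p\in H^1_{\rm loc}(\Omega)$. Since $p$ vanishes outside $M$, it belongs to $H^1_0(M)$.

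The function $h=f-Dp$ lies in $L^2$, has degree at most $m$, and is supported in $M$. By (3), $R_\pm h=u-p$. Thus

$$
Nh=0,\qquad Gh=\Pi_{m-1}(u-p)=0. \tag{6}
$$

Lemma 4 and Proposition 3 give $h=0$. That is, $f=Dp$.

Suppose finally that $f$ is smooth on $SM$. The exit time $\tau_M$ is smooth away from the vectors tangent to $\partial M$, so the same is true of $p=R_+f$ on $SM$. Given $x_0\in M$, the nontangent directions at $x_0$ are dense in $\mathbb S$. We can therefore choose finitely many of them, $v_1,\dots,v_d$, such that an element of $\mathcal P_{m-1}$ is determined by its values at these points. The coefficients of $p$ are linear combinations of the functions $p(x,v_i)$, which are smooth near $x_0$ in $M$. So $p$ is smooth up to the boundary. ∎

**Remark.** The same proof applies to vector-valued $f$ with an analytic connection and Higgs field, that is, with a matrix attenuation $a(x,v)$ of degree at most $1$. Define $E$ by $\partial_tE=E\cdot a\circ\varphi_t$ and $E|_{t=0}=\mathrm{Id}$. The symbols do not change.

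## 4. Stability and generic injectivity

For completeness we prove [A, Theorem 1.2] and its corollary. The use of Korn's inequality follows [St], and the perturbation argument follows [FSU]. The operator $G$ replaces the elliptic boundary value problems used in [A].

Now let $m=2$, and let $g$ and $a$ be merely smooth on the simple extension $\widetilde M$. Lemma 4 still holds, with $A$ smooth. Let $\mathcal S$ be the solenoidal projection, that is, the orthogonal projection of $L^2$ pairs on $M$ onto $(DH^1_0(M))^\perp$. Let $\widetilde N=\widetilde I_a^{\,*}\widetilde I_a$ be the normal operator of the transform on $\widetilde M$, formed with the usual Santaló measure on inward vectors.

**Theorem 5.** *Suppose that $I_a$ is s-injective. Then, for all $L^2$ pairs $f$ on $M$,*

$$
C^{-1}\|\mathcal Sf\|_{L^2(M)}\le\|\widetilde Nf\|_{H^1(\widetilde M)}\le C\|\mathcal Sf\|_{L^2(M)}. \tag{7}
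$$

*The estimate holds with a uniform constant for all smooth $(g',a')$ in a $C^3(\widetilde M)$ neighbourhood of $(g,a)$.*

*Proof.* It is enough to assume s-injectivity on smooth pairs. Indeed, if $f\in L^2$ and $I_af=0$, then $h=f-DGf$ is smooth by (6) and ellipticity, and $I_ah=0$. Hence $h$, and therefore $f$, lies in $DH^1_0(M)$.

By Santaló's formula, up to a fixed invertible matrix on $\mathcal P_2$,

$$
\widetilde Nf=\Pi_2\big(\rho\,(R_--R_+)f\big),\qquad \rho(x,v)=|E(x,v,-\tau(x,-v))|^{-2}>0 .
$$

So $\widetilde N$ has the form (4), and the proof of Lemma 4 shows that $(\widetilde N,G)$ is elliptic.

Geodesics meeting $M$ are transversal to $\partial\widetilde M$. Thus for $y\in M$ the kernel of $\widetilde N$ is smooth in $x$ near and up to $\partial\widetilde M$, and $\widetilde N:L^2(M)\to H^1(\widetilde M)$ is bounded. By (3), $\widetilde N=\widetilde N\mathcal S$. This gives the upper bound in (7).

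**The lower bound.** Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $M$. Put

$$
p=\chi Gf,\qquad h=f-Dp,\qquad \Lambda=\|\widetilde Nf\|_{H^1(\widetilde M)}+\|f\|_{H^{-1}(\mathbb R^n)} .
$$

Then $\|p\|_{L^2}\le C\Lambda$. By (3), $\widetilde Nh=\widetilde Nf$ and $Gh=(1-\chi)Gf$, and the last expression is a smoothing operator applied to $f$. Estimate (2) gives $\|h\|_{L^2}\le C\Lambda$.

On the smooth bounded domain $V=\Omega\setminus M$ we have $Dp=-h$. Korn's inequality [T, Corollary 5.12.3] states that $\|w\|_{H^1(V)}\le C(\|d^sw\|_{L^2(V)}+\|w\|_{L^2(V)})$ for 1-forms $w$. It follows that

$$
\|p\|_{H^1(V)}\le C\big(\|Dp\|_{L^2(V)}+\|p\|_{L^2(V)}\big)\le C\Lambda .
$$

Extend $p|_V$ to $p_1\in H^1(\Omega)$ with norm at most $C\Lambda$. Then $p-p_1\in H^1_0(M)$, so

$$
\|\mathcal Sf\|_{L^2}\le\|f-D(p-p_1)\|_{L^2}=\|h+Dp_1\|_{L^2}\le C\Lambda .
$$

Since $L^2(M)\subset H^{-1}$ is compact, the restriction of $\widetilde N$ to $\operatorname{ran}\mathcal S$ has closed range. It is injective by hypothesis, and hence bounded below. This proves (7).

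**Continuity of $\widetilde N$.** Keep the coordinates fixed and let $(g',a')\to(g,a)$ in $C^3$. Primes denote the corresponding objects. We claim that

$$
\|\widetilde N'-\widetilde N\|_{L^2(M)\to H^1(\widetilde M)}\to0. \tag{8}
$$

The metrics $g'$ are eventually simple. The frames $L'$ converge in $C^3$ and the geodesic flows converge in $C^2$. Hence the functions $\ell'$ and $B'$ in (5) converge in $C^2$, uniformly along geodesics meeting $\operatorname{supp}\chi$.

For $x\in\widetilde M$, $y\in M$ and $z=y-x$, split the kernel (5) of $\widetilde N$ as $k_0+k_1$, where

$$
k_0=\chi(x)\,B\big(x,0,Lz/|Lz|\big)\,|Lz|^{1-n}\det L=:|z|^{1-n}b(x,z/|z|),\qquad L=L(x).
$$

Near the diagonal, the $C^2$ bounds give

$$
\ell=Lz+O(|z|^2),\quad \partial_x\ell=-L+O(|z|),\quad
\det\partial_y\ell=\det L+O(|z|),\quad \partial_x\det\partial_y\ell=O(1).
$$

They also show that $B(x,t,v)-B(x,0,v)$ and its first $v$-derivatives are $O(t)$. Substituting these in (5) and in its $x$-derivative yields

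$$
|k_1|\le C|z|^{2-n},\qquad|\partial_xk_1|\le C|z|^{1-n},
$$

and the same bounds hold uniformly for $k_1'$. Away from the diagonal, $k_1'\to k_1$ in $C^1$. Apply Schur's test to $k_1'-k_1$ and its $x$-derivative. The region $|z|<\epsilon$ contributes $O(\epsilon)$, and for fixed $\epsilon$ the rest tends to zero. So the $k_1$ parts converge in the norm of (8).

For $k_0$ we use the classical Calderón–Zygmund estimate: an operator with kernel $|z|^{1-n}b(x,z/|z|)$ maps $L^2$ to $H^1$ on a bounded domain, with norm at most $C\|b\|_{C^1}$ (see [MP, Chapter XI]). Since $b'\to b$ in $C^2$, the claim (8) follows.

**Uniformity.** By (3), $p=GDp$ for $p\in H^1_0(M)$, so $\|p\|_{H^1}\le C\|Dp\|_{L^2}$. Thus $DH^1_0(M)$ is closed, and every $f$ can be written as $f=\mathcal Sf+Dp$ with $\|p\|_{H^1}\le C\|f\|_{L^2}$. Also, $D'\to D$ as operators $H^1\to L^2$.

If $f=\mathcal S'f$, then $f$ is $g'$-orthogonal to $D'p$. Using (7) and (8), we get

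$$
\|f\|_{L^2}\le C\|f-D'p\|_{L^2}
\le C\|\mathcal Sf\|_{L^2}+o(1)\|f\|_{L^2}
\le C\|\widetilde N'f\|_{H^1}+o(1)\|f\|_{L^2}.
$$

Absorb the last term and use $\widetilde N'=\widetilde N'\mathcal S'$ to obtain the uniform lower bound. The uniform upper bound follows from (8). ∎

**Corollary 6.** *For $m=2$, s-injectivity and (7) hold on a $C^3$-open, $C^\infty$-dense set of smooth pairs $(g,a)$ with $g$ simple.*

*Proof.* Estimate (7) implies s-injectivity, so Theorem 5 gives openness. For density, approximate $g$ and $a$ by polynomials in a global chart and apply Theorem 1. ∎
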